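\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\BS}{\mathcal{B}\Sigma}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{\mathcal{L}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hid}{\mathrm{hid}}

\title{Quantifier Alternation of Winning Strategies in Church's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study how many quantifiers are needed to define a winning strategy in an infinite game with a first-order winning condition. If the condition is a Boolean combination of $\Sigma_n$ sentences of quantifier rank $k$, then the winner has a strategy of the same form, with the same $n$ and the same $k$. Each fragment $\Delta_n$ with $n\geq 2$ and each full level of the two-variable alternation hierarchy also defines winning strategies for its own games. For $\Sigma_n$ and $\Pi_n$ with $n \geq 2$, this fails.

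We also close a gap left by Chaturvedi, Olschewski and Thomas. For every $i\geq 2$, Boolean combinations of limits of dot-depth $i$ languages can require strategies of dot-depth $i+2$, which matches their upper bound.
\end{abstract}

\section{Introduction}

Infinite games have linked logic and automata since Church posed his synthesis problem~\cite{Church}. Two players build an infinite word by choosing letters in turn, and a logical sentence determines who has won. B\"uchi and Landweber showed that for every monadic second-order sentence, one of the players has a finite-state winning strategy~\cite{BL}. Such a strategy is again definable in monadic second-order logic. This leads to the question whether simple winning conditions always have equally simple winning strategies.

Selivanov gave a positive answer for aperiodic conditions and aperiodic strategies~\cite{Sel}. Rabinovich and Thomas asked the question for logics in general: for which $\F$ does the winner of every $\F$-definable game have an $\F$-definable strategy~\cite{RT}? They established this property for several logics, including first-order logic, and gave examples where it fails. The first-order proof brings the condition into a normal form (cf.~\cite{Tho81}) and then adds a latest appearance record. Both steps introduce new quantifiers.

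The classical measure of complexity inside first-order logic is quantifier alternation. By a theorem of Thomas~\cite{Tho82}, the Boolean closure $\BS_i$ of $\Sigma_i$ corresponds to the level $\DD_i$ of the dot-depth hierarchy~\cite{CB}, and this hierarchy is strict~\cite{BK}. Chaturvedi, Olschewski and Thomas studied games built from its levels~\cite{COT}. For Boolean combinations of conditions ``some prefix is in $K$'' with $K\in\DD_i$, they showed that strategies in $\DD_{i+1}$ suffice and that strategies in $\DD_i$ do not. For Boolean combinations of conditions ``infinitely many prefixes are in $K$'', they obtained strategies in $\DD_{i+2}$. This left open whether $\DD_{i+1}$ is enough in general. To our knowledge, the question of Rabinovich and Thomas has also remained open for the alternation hierarchy itself, that is, for conditions given by arbitrary $\BS_n$ sentences.

In this paper, we answer both questions. Our main result is that neither the number of alternations nor the quantifier rank has to increase when passing from the condition to the strategy. More precisely, the automaton which computes the $\BS_n$ type of rank $k$ of the current prefix carries a parity condition for every $\BS_n$ sentence of rank $k$. We obtain corresponding results for $\Delta_n$ and for two-variable logic. On the negative side, for every $n\geq 2$ there is a $\Sigma_n$ game without a winning strategy in $\Sigma_n$ or in $\Pi_n$. Hence, from the second level on, a fragment among $\Delta_n,\Sigma_n,\Pi_n,\BS_n$ has the property of Rabinovich and Thomas if and only if it is closed under complement. Finally, we show that the bound $i+2$ from~\cite{COT} is optimal for all $i\geq 2$.

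The upper bounds use the chain of $\GL$-classes formed by the suffixes of a word. Such chains come from the Rhodes expansion~\cite[Chapter~XII]{Eil}, and Green's relations were used for determinization by Le~Sa\"ec, Pin and Weil~\cite{LPW} and by Colcombet~\cite{Col}. Propositions~\ref{prp:parity} and~\ref{prp:general} follow this line of work. The new step is that it suffices to form the chain for types with one alternation and one quantifier \emph{less} than the condition. The quantifier saved in this way is the one needed to define the chain. For the lower bounds, we hide the relevant moves among moves which a formula with few alternations cannot tell apart from them.

\section{Preliminaries}

For a finite alphabet $A$, we use $A^*$, $A^+$ and $A^\omega$ for the finite, the nonempty finite, and the infinite words, and we put $A^\infty=A^*\cup A^\omega$. Positions are numbered from $1$. The factor of $\alpha$ from position $p$ to position $\ell$ is $\alpha[p..\ell]$; it is empty if $p>\ell$. We write $\alp(w)$ for the set of letters of $w$. Subwords are scattered, whereas factors are contiguous.

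\subsection{Monoids and Automata}

In a monoid $N$, let $s\leq_\GL t$ if $s\in Nt$. The associated equivalence is $\GL$, and the strict part is $<_\GL$. The relation $\GL$ is a right congruence. If $s$ and $t$ are $\GL$-equivalent idempotents, then $st=s$ and $ts=t$.

A homomorphism $\mu:A^*\to M$ to a finite monoid \emph{recognizes} $L\subseteq A^\omega$ if
\[
 u_1u_2\cdots\in L \iff v_1v_2\cdots\in L
\]
for all $u_j,v_j\in A^+$ such that $\mu(u_j)=\mu(v_j)$ for every $j$.

All automata are finite, deterministic and complete, and all their states are reachable. We describe an automaton by the map $\delta:A^*\to Q$ which sends a word to the state reached on it. A \emph{parity automaton} also assigns a natural number, its priority, to each transition $(q,a)\in Q\times A$. It accepts an infinite word if the least priority occurring infinitely often in the run is even.

\subsection{Games and Strategies}

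Let $A=I\times O$ and $L\subseteq A^\omega$. In each round of the \emph{game} $L$, Adam chooses an input $a\in I$, and then Eve chooses an output $b\in O$. Eve wins if the resulting sequence of letters $(a,b)$ is in $L$, and Adam wins otherwise. A strategy for Adam is a map $A^*\to I$, and a strategy for Eve is a map $A^*\to O^I$. Thus, a strategy reads the past moves of both players. Without this convention, even the task of producing the output $0101\cdots$ would have no first-order solution.

Let $\F$ be a logical fragment. A map from $A^*$ to a finite set is \emph{$\F$-definable} if the preimage of each value is $\F$-definable as a subset of $A^*$. This applies both to strategies and to automata.

\begin{lemma}\label{lem:positional}
If $L$ is accepted by a parity automaton $\delta:A^*\to Q$, then one of the players has a winning strategy whose value on $w$ depends only on $\delta(w)$.
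\end{lemma}

\begin{proof}
Consider the parity game in which Adam moves from a state $q$ to a pair $(q,a)$ with $a \in I$, and Eve then takes a transition from $q$ with some label $(a,b)$. Parity games are positionally determined~\cite{EJ}, and a positional strategy has the required form.
\end{proof}

\subsection{First-Order Logic}

We use two signatures. The \emph{basic} signature has the atomic formulae $\top$, $\bot$, $\lambda(x)=a$, $x=y$ and $x<y$, where $\lambda(x)$ is the letter at position $x$. The \emph{extended} signature adds $x+1=y$, predicates for the first and the last position, and a nullary predicate for the empty word. Statements which mention no signature hold for both.

Let $\Sigma_{0,k}$ and $\Sigma_{n,0}$ consist of the quantifier-free formulae. For $n,k\geq1$, let $\Sigma_{n,k}$ be the closure under $\wedge$ and $\vee$ of
\[
 \{\exists x\,\varphi \mid \varphi\in\Sigma_{n,k-1}\}\ \cup\ \{\neg\varphi\mid\varphi\in\Sigma_{n-1,k}\}.
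\]
Thus $n$ bounds the number of quantifier blocks, and $k$ bounds the quantifier rank. The Boolean closure of $\Sigma_{n,k}$ is $\BS_{n,k}$. Up to equivalence, $\BS_{k,k}$ consists of all formulae of rank at most $k$. Taking unions over $k$ gives $\Sigma_n$ and $\BS_n$, and $\Pi_n$ consists of the negations of $\Sigma_n$ formulae. A language in $A^*$, or in $A^\omega$, is $\Delta_n$-definable if it is definable in both $\Sigma_n$ and $\Pi_n$ over the respective set of words. Finally, $\BS^2_{n,k}$ consists of the formulae in $\BS_{n,k}$ over the basic signature which use only two variable names.

We identify $\DD_i$ with the class of languages of finite words definable in $\BS_i$ over the extended signature. The class $\DD_1$ consists of the Boolean combinations of languages $u_0A^*u_1\cdots A^*u_r$ with $r\geq0$ and $u_j\in A^*$; see~\cite{Tho82}. For $K\subseteq A^*$, let $\lim K$ be the set of infinite words with infinitely many prefixes in $K$. The class $\BC(\lim\DD_i)$ consists of the Boolean combinations of the languages $\lim K$ with $K\in\DD_i$.

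\paragraph{Relativization.}
Restricting all quantifiers of a sentence in $\Sigma_{n,k}$ to the positions on one side of a fresh variable gives a formula in $\Sigma_{n,k}$. Over the extended signature, the predicates for the endpoints and for emptiness are replaced by quantifier-free formulae in this process. In particular, if $n\geq1$ and $K$ is $\Sigma_n$-definable, then so is $A^*aK$.

\paragraph{Types.}
For $\alpha,\beta\in A^\infty$, let $\alpha\leq_{n,k}\beta$ if every $\Sigma_{n,k}$ sentence true in $\alpha$ is true in $\beta$. The associated equivalence is $\equiv_{n,k}$. These relations become finer as $n$ and $k$ grow, and $\alpha\leq_{n,k}\beta$ implies $\alpha\equiv_{n-1,k}\beta$. If $n=0$ or $k=0$, then all nonempty words are equivalent.

Let $n,k\geq1$ and $a \in A$. A factorization $\alpha=ua\alpha'$ is \emph{$(n,k)$-matched} by a factorization $\beta=va\beta'$ if $u\leq_{n,k-1}v$ and $\alpha'\leq_{n,k-1}\beta'$. Matching is transitive. We write $\alpha\sqsubseteq_{n,k}\beta$ if every such factorization of $\alpha$ is $(n,k)$-matched by a factorization of $\beta$. By relativization and by the composition of Ehrenfeucht-Fra\"iss\'e games, this holds if and only if all sentences $\exists x\,\varphi$ with $\varphi\in\Sigma_{n,k-1}$ transfer from $\alpha$ to $\beta$. The following facts are standard; see e.g.~\cite{Tho84,PZ} and, for infinite words,~\cite{PPZ}.

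\begin{lemma}\label{lem:types}
\begin{enumerate}[(i)]
\item The relation $\equiv_{n,k}$ has finite index. Its classes are $\BS_{n,k}$-definable, and the upward closed sets of $\leq_{n,k}$ are $\Sigma_{n,k}$-definable.
\item The relation $\leq_{n,k}$ is compatible with finite and infinite concatenation.
\item Let $n,k\geq1$. We have $\alpha\leq_{n,k}\beta$ if and only if $\alpha\sqsubseteq_{n,k}\beta$ and $\beta\leq_{n-1,k}\alpha$. We have $\alpha\equiv_{n,k}\beta$ if and only if $\alpha\sqsubseteq_{n,k}\beta$ and $\beta\sqsubseteq_{n,k}\alpha$.
\item There exists $m\geq2$ such that $u^m\equiv_{n,k}u^{m+1}$ for all $u\in A^*$.
\end{enumerate}
\end{lemma}

We use part (ii) without further mention. The next lemma is a form of the well-known inequality for polynomial closure~\cite{PW,PZ}.

\begin{lemma}\label{lem:insert}
Let $n\geq1$ and $e,t\in A^+$. If $e\equiv_{n,k}ee$ and $t\leq_{n-1,k}e$, then $e\leq_{n,k}ete$.
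\end{lemma}

\begin{proof}
We show $e\leq_{n,j}ete$ by induction on $j\leq k$. For $j=0$, this holds since both words are nonempty. Let $j\geq1$. We have $ete\leq_{n-1,j}eee\equiv_{n,j}e$ and $e\sqsubseteq_{n,j}ee$, so it remains to show $ee\sqsubseteq_{n,j}ete$. In a factorization $ee=uau'$, one of the two copies of $e$ lies within $u$ or within $u'$. Replace this copy by $ete$. By induction, this gives an $(n,j)$-matching factorization of $etee$ or of $eete$. Both words are $\equiv_{n,j}$-equivalent to $ete$, so this factorization is in turn matched by one of $ete$.
\end{proof}

\section{Chains of Suffixes}

This section gives a criterion for a given automaton to carry a parity condition for a given language. Fix a homomorphism $\nu:A^*\to N$ to a finite monoid. Every word $w$ of length $\ell$ satisfies
\[
 \nu(w[1..\ell])\leq_\GL\nu(w[2..\ell])\leq_\GL\cdots\leq_\GL\nu(w[\ell+1..\ell])=1.
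\]

\begin{definition}
The \emph{chain} $\ch_\nu(w)=(C_0,\ldots,C_r)$ lists the distinct $\GL$-classes of these elements in increasing order. A position $p\leq\ell$ is \emph{active} in $w$ if $\nu(w[p..\ell])<_\GL\nu(w[p+1..\ell])$. For $a\in A$, let $h(w,a)$ be the largest $j\leq r$ such that the first $j$ active positions of $w$ are all active in $wa$.
\end{definition}

There are exactly $r<|N|$ active positions, and $\nu(w[p+1..\ell])\in C_j$ if and only if exactly $j$ of them are at most $p$. For an $\GL$-class $C$, let $C\cdot a$ be the $\GL$-class containing $C\nu(a)$. Since $\GL$ is a right congruence, the following statements hold.
\begin{itemize}
\item A position of $w$ which is not active in $w$ is not active in $wa$.
\item The chain of $wa$ is obtained from $C_0\cdot a,\ldots,C_r\cdot a$ by appending the class of $1$ and removing repetitions.
\item The $j$th active position of $w$ is active in $wa$ if and only if $C_{j-1}\cdot a\neq C_j\cdot a$. Hence $h(w,a)$ depends only on $\ch_\nu(w)$ and $a$.
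\end{itemize}
A position $p$ of $\alpha\in A^\omega$ is \emph{permanent} if it is active in $\alpha[1..\ell]$ for all $\ell\geq p$. Let $\pi(\alpha)<|N|$ be the number of permanent positions.

\begin{lemma}\label{lem:permanent}
Let $\alpha=a_1a_2\cdots$, and suppose that all its permanent positions are at most $p$.
\begin{enumerate}[(i)]
\item For all sufficiently large $\ell$, the element $\nu(\alpha[p+1..\ell])$ lies in the entry $C_{\pi(\alpha)}$ of $\ch_\nu(\alpha[1..\ell])$.
\item We have $\liminf_{\ell \to \infty} h(\alpha[1..\ell],a_{\ell+1})=\pi(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A position which is not permanent is inactive in all sufficiently long prefixes. Thus, for large $\ell$, the active positions of $\alpha[1..\ell]$ up to $p$ are exactly the permanent ones. This gives (i), and it shows $h(\alpha[1..\ell],a_{\ell+1})\geq\pi(\alpha)$ for large $\ell$. Suppose that this inequality is strict for all $\ell\geq\ell_0$. Then the first $\pi(\alpha)+1$ active positions of $\alpha[1..\ell_0]$ are the first $\pi(\alpha)+1$ active positions of every longer prefix. They are all permanent, a contradiction.
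\end{proof}

\begin{proposition}\label{prp:parity}
Let $L\subseteq A^\omega$ be recognized by a homomorphism $\mu$, and let $\delta:A^*\to Q$ be an automaton with the following properties:
\begin{enumerate}[(a)]
\item If $\delta(w)=\delta(w')$, then $\ch_\nu(w)=\ch_\nu(w')$.
\item Let $x,y,e,f\in A^+$ be such that $\delta(x)=\delta(xe)=\delta(y)=\delta(yf)$ and such that $\nu(e)$ and $\nu(f)$ are $\GL$-equivalent idempotents. Then $xe^\omega\in L$ if and only if $yf^\omega\in L$.
\end{enumerate}
Then one can assign priorities less than $2|N|$ to the transitions of $\delta$ such that the resulting parity automaton accepts $L$.
\end{proposition}

\begin{proof}
By (a), we may write $\ch_\nu(q)$ and $h(q,a)$ for $q\in Q$. We first prove the following claim: if the runs on $\alpha$ and $\beta$ both visit a state $q$ infinitely often and if $\pi(\alpha)=\pi(\beta)$, then $\alpha\in L$ if and only if $\beta\in L$.

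By Ramsey's Theorem, there are $1\leq\ell_0<\ell_1<\cdots$ with three properties. All permanent positions of $\alpha$ are at most $\ell_0$. All prefixes $\alpha[1..\ell_j]$ lead to $q$. All factors $\alpha[\ell_j+1..\ell_{j'}]$ with $j<j'$ have the same image under $\mu$ and the same image under $\nu$. Let $x=\alpha[1..\ell_0]$ and $e=\alpha[\ell_0+1..\ell_1]$. Then $\delta(x)=\delta(xe)=q$, the element $\nu(e)$ is idempotent, and $\alpha\in L$ if and only if $xe^\omega\in L$. Since $\nu(e)=\nu(\alpha[\ell_0+1..\ell_j])$ for all $j\geq1$, Lemma~\ref{lem:permanent}(i) shows that $\nu(e)$ lies in the entry $C_{\pi(\alpha)}$ of $\ch_\nu(q)$. The same construction for $\beta$ gives words $y$ and $f$ with $\nu(f)$ in the same entry. The claim now follows from (b).

Call $(q,j)$ \emph{positive} if there exists $\beta\in L$ with $\pi(\beta)=j$ whose run visits $q$ infinitely often. We give the transition $(q,a)$ the priority $2h(q,a)$ if $(q,h(q,a))$ is positive, and the priority $2h(q,a)+1$ otherwise. Given $\alpha\in A^\omega$, let $(q,a)$ have the least priority among the transitions taken infinitely often. By Lemma~\ref{lem:permanent}(ii), we have $h(q,a)=\pi(\alpha)$. Hence this priority is even if and only if $(q,\pi(\alpha))$ is positive. By the claim, this is equivalent to $\alpha\in L$.
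\end{proof}

The simplest choice is $\nu=\mu$. It costs one additional existential quantifier.

\begin{proposition}\label{prp:general}
Let $\mu:A^*\to M$ recognize $L$. Then $L$ is accepted by a parity automaton $\delta$ such that each $\delta^{-1}(q)$ is obtained by finite unions and intersections from the languages $\mu^{-1}(s)$ and $A^*a\mu^{-1}(s)$ with $s\in M$ and $a\in A$.
\end{proposition}

\begin{proof}
Let $\nu=\mu$ and $\delta(w)=(\mu(w),\ch_\mu(w))$. This is an automaton which satisfies (a). In the situation of (b), we have $\mu(ef)=\mu(e)$ and $\mu(fe)=\mu(f)$. Hence, of any two consecutive words in the list
\[
 yf^\omega,\qquad xef^\omega,\qquad xe(fe)^\omega=x(ef)^\omega,\qquad xe^\omega,
\]
either both or none are in $L$. Therefore, Proposition~\ref{prp:parity} applies.

Let $(C_0,\ldots,C_r)$ be the chain of some word. A word $w$ has this chain if and only if $\mu(w)\in C_0$ and, for each $1\leq j\leq r$, there is a suffix $av$ of $w$ with $a\in A$, $\mu(v)\in C_j$ and $\mu(av)\in C_{j-1}$. For each $j$, the latter condition defines a finite union of languages $A^*a\mu^{-1}(s)$.
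\end{proof}

Our main result says that the additional quantifier is not needed in first-order logic.

\begin{theorem}\label{thm:main}
Let $\F$ be one of the following fragments:
\begin{enumerate}[(i)]
\item $\BS_{n,k}$ with $n,k\geq1$, over either signature,
\item $\Delta_n$ with $n\geq2$, over either signature,
\item $\BS^2_{n,k}$ with $n,k\geq1$.
\end{enumerate}
Then every $\F$-definable language $L\subseteq A^\omega$ is accepted by an $\F$-definable parity automaton. If $A=I\times O$, then one of the players has an $\F$-definable winning strategy in the game $L$.
\end{theorem}

We postpone the proof to Section~\ref{sec:proofs} and first record a consequence.

\begin{corollary}\label{cor:rank}
Let $k\geq1$. The winner of a game defined by a first-order sentence of quantifier rank $k$ has a first-order winning strategy of rank $k$. The winner of a game defined by a monadic second-order sentence of rank $k$ has a monadic second-order winning strategy of rank $k+1$.
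\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main}(i) with $n=k$. Equivalence for monadic second-order sentences of rank $k$ has finite index and is compatible with finite and infinite concatenation~\cite{She}, and its classes are definable with rank $k$. Let $\mu$ be the projection onto these classes. By relativization, $A^*a\mu^{-1}(s)$ is definable with rank $k+1$. Now apply Proposition~\ref{prp:general} and Lemma~\ref{lem:positional}.
\end{proof}

The preimages of a strategy form a finite partition of $A^*$. Hence, definability in $\Sigma_n$, in $\Pi_n$ and in $\Delta_n$ coincide for strategies. By Theorem~\ref{thm:main}, games in $\Sigma_n$ or $\Pi_n$ have winning strategies in $\BS_n$. The next theorem shows that this cannot be lowered.

\begin{theorem}\label{thm:half}
Let $n\geq2$. There is a game definable in $\Sigma_n$ over the basic signature whose winner has no $\Delta_n$-definable winning strategy, even over the extended signature. The same holds with $\Pi_n$ in place of $\Sigma_n$.
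\end{theorem}

Our last theorem concerns the games of Chaturvedi, Olschewski and Thomas. Its main content is the lower bound for $i\geq2$. The upper bound $i+2$ is due to them~\cite{COT}, and the case $i=1$ is included for completeness.

\begin{theorem}\label{thm:lim}
For $i\geq1$, let $j(i)$ be the least $j$ such that the winner of every game in $\BC(\lim\DD_i)$ has a winning strategy in $\DD_j$. Then $j(1)=2$, and $j(i)=i+2$ for all $i\geq2$.
\end{theorem}

\section{Definability of Winning Strategies}\label{sec:proofs}

We first prove Theorem~\ref{thm:main}. We then give a construction on which both Theorem~\ref{thm:half} and Theorem~\ref{thm:lim} are based.

\subsection{From Sentences to Automata}

The following lemma allows us to exchange the tail of an infinite word. Its hypothesis on the new tail is weaker than its conclusion by one alternation and by one quantifier.

\begin{lemma}\label{lem:tail}
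Let $n,k\geq1$, let $e\in A^+$ with $e\equiv_{n,k}ee$, and let $\gamma\in A^\omega$ with $\gamma\equiv_{n-1,k-1}e^\omega$. Then $xe^\omega\sqsubseteq_{n,k}xe\gamma$ for all $x\in A^*$.
\end{lemma}

\begin{proof}
We first show that, for $1\leq j\leq k$ and all $x\in A^*$,
\begin{equation}\label{eq:step}
 e^\omega\leq_{n,j-1}e\gamma\quad\Longrightarrow\quad xe^\omega\sqsubseteq_{n,j}xe\gamma.
\end{equation}
Consider a factorization $xe^\omega=ua\alpha'$. There are $r\geq0$ and $v\in A^*$ with $xe^r=uav$ and $\alpha'=ve^\omega$. The premise gives $\alpha'\leq_{n,j-1}ve\gamma$. Thus the factorization is $(n,j)$-matched by $xe^{r+1}\gamma=u\,a\,(ve\gamma)$. Since $xe^{r+1}\gamma\equiv_{n,j}xe\gamma$, it is also matched by a factorization of $xe\gamma$. This proves~\eqref{eq:step}.

Next, we show $e^\omega\leq_{n,j}e\gamma$ by induction on $j\leq k-1$. The case $j=0$ holds since both words are nonempty. Let $1\leq j\leq k-1$. By induction and~\eqref{eq:step} with empty $x$, we have $e^\omega\sqsubseteq_{n,j}e\gamma$. The hypothesis on $\gamma$ gives $e\gamma\leq_{n-1,j}ee^\omega=e^\omega$. Lemma~\ref{lem:types}(iii) completes the induction. The lemma now follows from~\eqref{eq:step} with $j=k$.
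\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case, the $\F$-definable languages are closed under finite union. By Lemma~\ref{lem:positional}, it therefore suffices to construct the automaton.

\smallskip
(i) Let $\delta$ be the projection of $A^*$ onto $A^*/{\equiv_{n,k}}$, and let $\nu$ be the projection onto $A^*/{\equiv_{n-1,k-1}}$. By Lemma~\ref{lem:types}, the map $\delta$ is a $\BS_{n,k}$-definable automaton, and as a homomorphism it recognizes $L$. We verify the two hypotheses of Proposition~\ref{prp:parity}.

For (a), let $w\equiv_{n,k}w'$. Then $\nu(w)=\nu(w')$. Every proper suffix $v$ of $w$ belongs to a factorization $w=uav$, which is matched by some $w'=u'av'$. From $v\leq_{n,k-1}v'$ we obtain $\nu(v)=\nu(v')$. By symmetry, the suffixes of $w$ and of $w'$ have the same set of images under $\nu$. Hence $\ch_\nu(w)=\ch_\nu(w')$.

Let $x,y,e,f$ be as in (b). Replacing $e$ and $f$ by powers changes neither the hypotheses nor the words $e^\omega$ and $f^\omega$. So we may assume $e\equiv_{n,k}ee$ and $f\equiv_{n,k}ff$. Since $\nu(fe)=\nu(f)$ and $\nu(ef)=\nu(e)$, we have
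\[
 ef^\omega\ \equiv_{n-1,k-1}\ e(fe)^\omega=(ef)^\omega\ \equiv_{n-1,k-1}\ e^\omega.
\]
Lemma~\ref{lem:tail} with $\gamma=ef^\omega$ yields $xe^\omega\sqsubseteq_{n,k}xeef^\omega\equiv_{n,k}yf^\omega$. Symmetrically, we have $yf^\omega\sqsubseteq_{n,k}xe^\omega$. Thus $xe^\omega\equiv_{n,k}yf^\omega$ by Lemma~\ref{lem:types}(iii), which proves (b).

\smallskip
(ii) Choose $k\geq1$ such that both $L$ and $A^\omega\setminus L$ are $\Sigma_{n,k}$-definable over $A^\omega$. Of any two $\leq_{n,k}$-comparable infinite words, either both or none are in $L$. Let $\sim$ be the least equivalence relation on $A^*$ containing $\leq_{n,k}$. It is a congruence of finite index. Its classes are upward closed and hence $\Sigma_n$-definable. Since $n\geq2$, the empty word forms a class of its own.

We claim that the projection $\mu$ onto $A^*/{\sim}$ recognizes $L$. Let $u_j\sim v_j$ be nonempty for all $j\geq1$. Each pair is connected by a zigzag $u_j\leq_{n,k}w_{j,1}\geq_{n,k}w_{j,2}\leq_{n,k}\cdots v_j$ of nonempty words. Since $\equiv_{n,k}$ has finite index and words may be repeated, we can choose all these zigzags of the same length. Concatenating them gives a zigzag from $u_1u_2\cdots$ to $v_1v_2\cdots$, which proves the claim.

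Proposition~\ref{prp:general} now gives a parity automaton for $L$ in which every $\delta^{-1}(q)$ is $\Sigma_n$-definable. These languages partition $A^*$, so they are $\Delta_n$-definable.

\smallskip
(iii) Let $\equiv$ denote equivalence for the sentences in $\BS^2_{n,k}$. It has finite index and definable classes. It is compatible with finite and infinite concatenation; see Henriksson and Kufleitner~\cite[Section~4.1]{HK}. Let $\delta$ be the projection onto $A^*/{\equiv}$. We again apply Proposition~\ref{prp:parity}.

Suppose that $n=1$ or $k=1$. Then every sentence of the fragment is a Boolean combination of existential ones. Over the basic signature, this implies that an infinite word is equivalent to all its sufficiently long prefixes. We take the trivial homomorphism for $\nu$. Then (a) is trivial, and in (b) we have $xe^\omega\equiv x\equiv y\equiv yf^\omega$.

Now let $n,k\geq2$, and let $\nu=\alp$ be the homomorphism to $(2^A,\cup)$. The chain of $w$ is determined by $\alp(w)$ and by the order of the last occurrences of the letters. This order is described by the sentences $\exists x\,(\lambda(x)=a\wedge\neg\exists y\,(x<y\wedge\lambda(y)=b))$, so (a) holds. In (b), we have $\alp(e)=\alp(f)$, and we may assume $e\equiv ee$ and $f\equiv ff$. By the theorem of Th\'erien and Wilke~\cite{TW}, the monoid $A^*/{\equiv}$ lies in the variety $\mathbf{DA}$. Consequently, $gug\equiv g$ whenever $g\equiv gg$ and $\alp(u)\subseteq\alp(g)$. Thus $efe\equiv e$ and $fef\equiv f$, and
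\[
 ef^\omega\equiv e(fef)^\omega=ef(eff)^\omega\equiv(ef)^\omega\equiv ef(eef)^\omega=(efe)^\omega\equiv e^\omega.
\]
It follows that $xe^\omega\equiv xef^\omega\equiv yf^\omega$.
\end{proof}

\subsection{Hidden Positions}

Fix $i\geq0$ and let $B=\{\square,c_0,\ldots,c_{i-1},d_0,d_1\}$. The letter $c_j$ has \emph{height} $j$, and the letters $d_0,d_1$ have height $i$. The \emph{blank} $\square$ has no height. Let $y$ be a position of height $j$ in some word. A \emph{child} of $y$ is a position $x<y$ of height $j-1$ such that every position strictly between $x$ and $y$ is blank or has height less than $j$. By induction on the height, a nonblank position is \emph{good} if it has no good child. In particular, all positions of height $0$ are good. Blank positions are never good.

\begin{lemma}\label{lem:good}
Let $0\leq j\leq i$. Over the basic signature, ``$y$ is a good position of height $j$'' is expressible in $\Sigma_{j+1}$. For $j\geq2$ and fixed $r$, the property ``$y$ has height $j$ and at least $r$ good children'' is expressible in $\Sigma_j$.
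\end{lemma}

\begin{proof}
The case $j=0$ is clear. A position of height $1$ is good if and only if all earlier positions are blank or the nearest earlier nonblank position has height at least $1$. This is a $\Sigma_2$ property. Let $j\geq2$. The child relation is in $\Pi_1$, and goodness at height $j-1$ is in $\Sigma_j$ by induction. This gives the second statement. With $r=1$, it shows that goodness at height $j$ is in $\Pi_j$ and hence in $\Sigma_{j+1}$.
\end{proof}

From now on, the relations $\leq_{n,k}$ refer to the extended signature. They do not change if unused letters are added to the alphabet. An occurrence of a factor is \emph{$j$-aligned} if $j=0$, or if it starts at the first position, or if it directly follows a letter of height at least $j$. The nested words in the next proof are of the kind used to separate the levels of the alternation hierarchy; cf.~\cite{Tho84}.

\begin{lemma}\label{lem:hide}
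For every $k\geq1$, there are words $v,W_0,W_1\in B^*$ and $z\in\{W_0,W_1\}^+$ such that the following properties hold for $b\in\{0,1\}$:
\begin{enumerate}[(i)]
\item If $i=0$, then $v$ is empty and $W_b=\square$. If $i\geq1$, then $v$ contains no letter of height $i$, and the only such letter in $W_b$ is a final $d_b$.
\item In every $i$-aligned occurrence of $vd_b$, the last position is good. If $i\geq1$, then in every $i$-aligned occurrence of $W_b$, the last position has exactly $b+1$ good children.
\item We have $z\equiv_{i+2,k}zz$ and $z\leq_{i+1,k}z\,vd_b\,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\equiv$ for $\equiv_{i+2,k}$, and let $m$ be given by Lemma~\ref{lem:types}(iv) for this relation. For $j\leq i$ and $s,t\in B^+$, we have
\begin{equation}\label{eq:lift}
 s\leq_{j,k}t\quad\Longrightarrow\quad t^m\leq_{j+1,k}t^mst^m.
\end{equation}
Indeed, $st^m\leq_{j,k}t^{m+1}\equiv t^m$, so Lemma~\ref{lem:insert} gives $t^m\leq_{j+1,k}t^mst^mt^m\equiv t^mst^m$.

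We first construct $v,W_0,W_1$ satisfying (i), (ii) and $vd_b\leq_{i,k}W_b$. For $i=0$, the words prescribed by (i) have these properties. Let $i\geq1$. Put $s_0=c_0$ and $t_0=\square$, and for $1\leq j<i$ put
\[
 s_j=t_{j-1}^m\,c_j,\qquad t_j=t_{j-1}^m\,s_{j-1}\,t_{j-1}^m\,c_j.
\]
By~\eqref{eq:lift} and induction, $s_j\leq_{j,k}t_j$. Moreover, a $j$-aligned occurrence of $s_j$ contains exactly one good position of height $j$, and a $j$-aligned occurrence of $t_j$ contains none. This is clear for $j=0$. For $j\geq1$, the displayed factors $s_{j-1}$ and $t_{j-1}$ are $(j-1)$-aligned, and the children of the final $c_j$ are exactly the positions of height $j-1$ in these factors. By induction, the final $c_j$ has no good child in $s_j$ and one good child in $t_j$, as required.

Let $v_r=t_{i-1}^m(s_{i-1}t_{i-1}^m)^r$ for $r\in\{0,1,2\}$, and put $v=v_0$ and $W_b=v_{b+1}d_b$. Property (i) is clear, and (ii) follows by counting good children as above. By~\eqref{eq:lift}, we have $v_0\leq_{i,k}v_1\leq_{i,k}v_2$. Hence $vd_b\leq_{i,k}W_b$.

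It remains to choose $z$, for arbitrary $i\geq0$. The image of $\{W_0,W_1\}^+$ in $B^*/{\equiv}$ is a finite aperiodic semigroup. Every element $g$ of the minimal ideal of such a semigroup satisfies $gg=g$ and $gsg=g$ for all elements $s$. Let $z\in\{W_0,W_1\}^+$ represent such a $g$. Then $z\equiv zz$ and $zvd_bz\leq_{i,k}zW_bz\equiv z$. Lemma~\ref{lem:insert} gives $z\leq_{i+1,k}z(zvd_bz)z\equiv zvd_bz$.
\end{proof}

\subsection{From Hidden Positions to Games}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $i=n-2$. For $w\in B^*$, let $\hid(w)\in\{0,1\}^*$ list, from left to right, the indices $b$ of the letters $d_b$ at the good positions of height $i$. By Lemma~\ref{lem:good}, being such a position is a $\Sigma_{n-1}$ property, and the absence of such positions from an interval is a $\Pi_{n-1}$ property. So for each fixed word $u$, one can express in $\Sigma_n$ over the basic signature that $u$ is a prefix, a suffix or a factor of $\hid(w)$, or that $u=\hid(w)$. Therefore, the languages
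\begin{align*}
 K_0&=\{w\mid \hid(w)\notin 010\{0,1\}^*11,\text{ or }\hid(w)\text{ has the factor }0100\},\\
 K_1&=\{w\mid \hid(w)\text{ has the factor }1011\}
\end{align*}
are $\Sigma_n$-definable. A word in $010\{0,1\}^*11$ contains two equal consecutive letters, and the first such pair ends a factor $0100$ or $1011$. Hence $K_0\cup K_1=B^*$.

Let $I=B\cup\{\#\}$ and $O=\{0,1\}$, and identify $a\in I$ with $(a,0)$. Eve wins every play without the input $\#$. In the other plays, let $w$ be the input before the first $\#$. Then Eve wins if and only if her first $|w|+1$ outputs are $0$ and her next output $b$ satisfies $w\in K_b$. By relativization, this condition is $\Sigma_n$-definable over the basic signature. Eve wins the game since $K_0\cup K_1=B^*$.

Suppose that she has a $\Sigma_{n,k}$-definable winning strategy $\sigma$ for some $k \geq 1$. Adam can play $\#$ at any time, so $\sigma$ must output $0$ up to and including the first $\#$. Hence the bit $g(w)=\sigma(w\#)(\#)$ satisfies $w\in K_{g(w)}$ for all $w\in B^*$. Moreover, $w\leq_{n,k}w'$ implies $g(w)=g(w')$, because all preimages of $\sigma$ are upward closed.

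Take $v$ and $z$ from Lemma~\ref{lem:hide}, and define a homomorphism $\theta:\{0,1\}^*\to B^*$ by $\theta(b)=zvd_bz$. Then $\hid(\theta(u))=u$. For bits $a,b$, Lemma~\ref{lem:hide}(iii) gives $\theta(a)\leq_{n-1,k}\theta(ab)$ and $\theta(a)\leq_{n-1,k}\theta(ba)$. Thus $\theta(u)\leq_{n-1,k}\theta(u')$ whenever $u$ is a nonempty subword of $u'$. Let $m\geq2$ be given by Lemma~\ref{lem:types}(iv) for $\equiv_{n,k}$, and put $e=\theta(01)^m$ and $f=\theta(0011)^m$. Every binary word is a subword of some power of $(01)^m$ and of some power of $(0011)^m$. Hence $\theta(1)f\leq_{n-1,k}e$ and $e\leq_{n-1,k}f$. Lemma~\ref{lem:insert} gives $e\leq_{n,k}e\theta(1)fe$ and $f\leq_{n,k}fef$. It follows that
\[
 ef\ \leq_{n,k}\ e\,\theta(1)\,fef\ \geq_{n,k}\ e\,\theta(1)\,f,
\]
and so $g(ef)=g(e\theta(1)f)$. However, $(01)^m(0011)^m$ has no factor $1011$, which forces $g(ef)=0$. The word $(01)^m1(0011)^m$ lies in $010\{0,1\}^*11$ and has no factor $0100$, which forces $g(e\theta(1)f)=1$. This is a contradiction.

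For $\Pi_n$, let Eve write the letters from $B\cup\{\#\}$ and let Adam choose the bits. The above condition is now Adam's goal, so the game is $\Pi_n$-definable and Adam wins it. For a winning strategy $\tau$ of Adam, the same argument applies with $g(w)=\tau(w\#)$.
\end{proof}

In the next game, Eve is free to choose her output only at good positions. All her other outputs are prescribed, so she cannot use them as a memory.

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
We begin with the upper bounds. A language $K\in\DD_i$ is $\Sigma_{i+1}$-definable. The language $\lim K$ is defined by ``for every $x$ there exists $y>x$ such that the prefix before $y$ is in $K$'', which is in $\Pi_{i+2}$. Thus $j(i)\leq i+2$ by Theorem~\ref{thm:main}.

For $i=1$, let $r\geq1$. A sufficiently long prefix of $\alpha$ lies in $u_0A^*\cdots u_{r-1}A^*u_r$ if and only if it ends with $u_r$ and $\alpha\in u_0A^*\cdots u_{r-1}A^\omega$. Languages with $r=0$ contain no long prefixes. Hence, for $K\in\DD_1$, membership in $\lim K$ is determined by finitely many $\Sigma_1$ properties and by the set of factors of some fixed length which occur infinitely often. That a given factor occurs infinitely often is a $\Pi_2$ property. So $\lim K$ is $\BS_2$-definable, and $j(1)\leq2$.

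For the lower bounds, let $i=0$ or $i\geq2$. We construct a game which Eve wins, but not with a strategy in $\DD_{i+1}$. For $i\geq2$ the game is in $\BC(\lim\DD_i)$, which gives $j(i)\geq i+2$. For $i=0$ it is in $\BC(\lim\DD_1)$, which gives $j(1)\geq2$.

Let $I=\{\square,c_0,\ldots,c_{i-1},d\}$ and $O=\{0,1\}$. We regard $B$ as a subset of $A=I\times O$ by identifying $d_b$ with $(d,b)$ and every other letter $a$ with $(a,0)$. For heights and goodness, a letter $(a,1)$ with $a\neq d$ is treated like $a$. In particular, goodness depends only on the inputs. A position is \emph{faulty} in the following three cases:
\begin{itemize}
\item Its letter is not in $B$.
\item Its letter is $d_1$ and it has exactly one good child.
\item Its letter is $d_0$ and it has at least two good children.
\end{itemize}
Let $F$ be the set of finite words whose last position is faulty. Let $G_b$ be the set of finite words whose last position is good and carries $d_b$. For $i\geq2$, these languages are in $\DD_i$ by Lemma~\ref{lem:good}. For $i=0$, they depend only on the last letter and are in $\DD_1$. The game is
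\[
 L=\{\alpha \in A^\omega\mid \alpha\notin\lim F,\ \text{ and }\ \alpha\in\lim G_0\Leftrightarrow\alpha\in\lim G_1\}.
\]
Eve wins by avoiding all faults and by alternating between $0$ and $1$ at the good positions of height $i$.

Suppose that she has a winning strategy $\sigma$ in $\DD_{i+1}$. Then $\sigma$ is constant on the classes of $\equiv_{i+1,k}$ for some $k\geq1$. There is a finite play $p$ consistent with $\sigma$ such that no consistent extension of $p$ has a faulty position beyond $p$, since otherwise Adam could provoke infinitely many faults. After one more round with the input $d$, we may assume that $p$ ends with a letter of height $i$.

Take $v,W_0,W_1,z$ from Lemma~\ref{lem:hide}. After $p$, Adam plays the inputs of $z$. He then forever repeats the inputs of $v$, the input $d$, and the inputs of $z$. All resulting occurrences of the input sequences of $W_b$ and of $vd_b$ are $i$-aligned. Eve makes no further fault, so Lemma~\ref{lem:hide}(ii) shows that her outputs complete the inputs of each $W_b$ to exactly the word $W_b$. The play therefore has the prefixes
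\[
 p_0=pz,\qquad p_{r+1}=p_r\,v\,d_{b_r}\,z\quad\text{with } b_r=\sigma(p_rv)(d).
\]
Each $p_r$ ends with $z$, so $p_r\leq_{i+1,k}p_{r+1}$ by Lemma~\ref{lem:hide}(iii). Since there are only finitely many types, all $p_r$ with sufficiently large $r$ are $\equiv_{i+1,k}$-equivalent. Hence the sequence $(b_r)_{r\geq0}$ is eventually constant. The good positions of height $i$ beyond $p$ are exactly those of the displayed letters $d_{b_r}$. Thus the play lies in exactly one of $\lim G_0$ and $\lim G_1$. Eve loses it, a contradiction.
\end{proof}

\section{Conclusion}

We showed that the type of a finite prefix contains enough information to evaluate a sentence with the same alternation and rank by a parity condition. Consequently, each fragment $\BS_{n,k}$ defines winning strategies for its own games, and so do its two-variable restriction over the basic signature and the fragments $\Delta_n$ with $n\geq2$. The fragments $\Sigma_n$ and $\Pi_n$ with $n\geq2$ do not. For limits of dot-depth $i$ languages with $i \geq 2$, the increase by two levels is unavoidable. By Theorem~\ref{thm:main}, it is accounted for by the two quantifiers in ``infinitely often''.

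Two questions remain. We do not know whether the rank $k+1$ in Corollary~\ref{cor:rank} can be lowered to $k$ for monadic second-order logic. Moreover, our strategies are disjunctions of types, so they can be much longer than the winning condition. It would be interesting to know how much of this growth in length is necessary.

\end{document}
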